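\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\begin{document}

\title{\Large INTEGRABLE $V_{(1,1)}^{(t)}$-PERTURBED MODELS OF CFT\\ AND\\ THEIR AFFINE TODA STRUCTURE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unitary minimal models on hyper-elliptic surfaces, perturbed by the branch point field $V_{(1,1)}^{(t)}$, have been claimed to possess integrals of motion of all odd spins. We prove that this holds only for the Ising model. The theory built on $\M(p,p')$ has no local integral of spin $2\le s<(p-1)(p'-1)/2$. At a non-minimal central charge it has no higher integral of any spin, unless the perturbation is marginal. Exactly four minimal models have a higher integral of spin at most five: $\M(3,4)$, $\M(2,5)$, $\M(2,7)$ and $\M(2,11)$. Each has at least two higher integrals, which we obtain from the Toda theories of $A_1^{(1)}$, $A_2^{(2)}$, $A_4^{(2)}$ and $F_4^{(1)}$ respectively.
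\end{abstract}

\section{Introduction}

Many integrable quantum field theories are relevant perturbations of a Conformal Field Theory (CFT) in which some currents of higher spin remain conserved \cite{Zam}. In a massive theory, two Integrals of Motion (IMs) of different higher spins already force the scattering to factorize \cite{Parke}. The usual source of such IMs is an affine root system. When the screening operators and the perturbing field are the exponentials of an affine Toda theory, one finds both local IMs \cite{FF} and a quantum affine symmetry \cite{BL}. This mechanism has been applied to $W$-minimal models \cite{Wpert} and to pairs of minimal models coupled by untwisted fields \cite{LLM}.

A minimal model on a hyper-elliptic surface \cite{CSS} is the orbifold of two copies of the model by their exchange \cite{BHS,BDM}. Apikyan and Efthimiou \cite{AE} proposed to perturb it by the field $V^{(t)}_{(1,1)}$ that creates a branch point. From a counting argument they concluded that every unitary model of the series has IMs of spins $1,3,5,\dots$; see also \cite{AE2}. They left open which Hopf algebra underlies these theories. Since then, the null vectors of the branch point fields have been used to compute entropies \cite{DEI}, and several of the orbifold chiral algebras have been identified with $W$-algebras by Milas, Penn and Sadowski \cite{MPS}. We know of no work that re-examines the integrability claim.

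In this paper we correct that claim and replace it by the following three results. Here $\hat c$ is the central charge on one sheet and $h=\hat c/16$ is the weight of $V^{(t)}_{(1,1)}$. As in \cite{AE}, the densities of the IMs are built from the energy-momentum tensors of the two sheets. The trivial model $\M(2,3)$ is excluded throughout.

\begin{itemize}
\item[(A)] If $\hat c$ is not a minimal model value and $\hat c\neq16$, there is no IM of any spin $s\ge2$. For $\M(p,p')$ there is no IM with
\begin{equation}\label{bound}
2\le s<\tfrac12(p-1)(p'-1)~.
\end{equation}
\item[(B)] The model built on $\M(p,p')$ has an IM with $2\le s\le5$ if and only if it appears in the table below.
\item[(C)] These four models inherit IMs from the Toda theory of the affine algebra $\hat g$ at coupling $\beta$. For the spins listed, the IMs are non-zero and are conserved to all orders of conformal perturbation theory.
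\end{itemize}
\[
\begin{array}{c|c|c|c|c}
(p,p')&h&\hat g&\beta^2&\text{higher spins}\\ \hline
(3,4)&1/32&A_1^{(1)}&1/16&\text{all odd}\\
(2,5)&-11/40&A_2^{(2)}&3/5&5,\,7,\,11,\,13\\
(2,7)&-17/28&A_4^{(2)}&5/7&3,\,7\\
(2,11)&-29/22&F_4^{(1)}&9/11&5,\,7
\end{array}
\]
The bound \eqref{bound} is sharp for $(3,4)$, $(2,7)$ and $(2,11)$. The first two rows follow quickly from known facts, namely the bosonization of two Ising models and the relation of two Lee--Yang models to $\M(3,10)$ \cite{KTW,MPS}. To our knowledge, (A), (B) and the last two rows are new.

The paper is arranged as follows. In section \ref{s2} we describe the currents and the twisted modules, and we locate the gap in the counting argument. In section \ref{s3} we prove (A), in a form valid for every twisted field $V^{(t)}_{nm}$. In section \ref{s4} we treat spin five and obtain the ``only if'' part of (B). In section \ref{s5} we prove (C), which also completes (B). In section \ref{s6} we read off the quantum affine algebras of the four models.

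\section{Currents and Branch Point Fields}\label{s2}

Let $T^{(0)}$, $T^{(1)}$ be the energy-momentum tensors of the two sheets, and put
\begin{equation}
T=T^{(0)}+T^{(1)}~,\qquad T^-=T^{(0)}-T^{(1)}~.
\end{equation}
Before null vectors are removed, the ordered, right-nested normal products of the fields $\partial^kT$ and $\partial^kT^-$ form a basis of the chiral fields. Let $\A$ be the span of the products with an even number of factors $T^-$, and $\A^0$ the span of those with none. The dimensions of $\A$ at the weights $0,1,\dots,8$ are
\begin{equation}\label{dimA}
1,\ 0,\ 1,\ 1,\ 3,\ 3,\ 7,\ 8,\ 16~.
\end{equation}
The chiral algebra $\bar\A$ of the orbifold is the quotient of $\A$ by its null vectors.

At a branch point, $T$ has integer modes $L_k$ and $T^-$ has half-integer modes $L^-_k$. The twisted modules are the modules of a single Virasoro algebra $\{\ell_k\}$ of central charge $\hat c$, with \cite{BHS,BDM}
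\begin{equation}\label{cover}
L_k=\tfrac12\,\ell_{2k}+\frac{\hat c}{16}\,\delta_{k,0}~,\qquad L^-_k=\tfrac12\,\ell_{2k}~.
\end{equation}
The word ``level'' will always refer to $\ell_0$. The field $V^{(t)}_{nm}$ corresponds to the highest weight vector $v$ with Kac weight $\ell_0=\Delta_{nm}$. Its conformal weight is
\begin{equation}
h=\tfrac12\Delta_{nm}+\frac{\hat c}{16}~.
\end{equation}

Let $M$ be the quotient of the Verma module of $v$ by the submodule generated by the singular vector of level $nm$. That singular vector is $\ell_{-1}^{nm}v$ plus monomials with fewer factors. For $n=m=1$, the relation imposed is just $\ell_{-1}v=0$. Write the irreducible module as $M/K$. We use two facts about $K$ \cite{FFu}.
\begin{itemize}
\item If $n=m=1$ and $\hat c$ is not a minimal model value, then $K=0$.
\item For $\M(p,p')$, where $\hat c=1-6(p-p')^2/pp'$, $1\le n<p$ and $1\le m<p'$, the submodule $K$ is generated by one singular vector of level $(p-n)(p'-m)$.
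\end{itemize}

Now add $\lambda\int d^2z\,V^{(t)}_{nm}$ to the action. For $J\in\A$ of weight $s+1$, set
\begin{equation}
R(J)=\Res_{z=0}\,J(z)\,v~.
\end{equation}
This vector has level $2s$, and it vanishes when $J$ is a derivative. By Zamolodchikov's criterion \cite{Zam}, $J$ is conserved at first order in $\lambda$ if and only if
\begin{equation}\label{crit}
R(J)\in L_{-1}M+K~.
\end{equation}
An IM of spin $s$ is a solution of \eqref{crit} whose image in $\bar\A$ is not a derivative.

A current that is odd in $T^-$ is not single-valued around $v$, so it gives no conservation law of this kind. The vacuum character used in \cite{AE} includes these currents. With them there are, modulo derivatives, $3$ currents for $s=3$ and $7$ for $s=5$. By \eqref{dimA}, the correct numbers are $2$ and $4$. For $n=m=1$, the space $M/L_{-1}M$ has dimensions $2$ and $5$ at the corresponding levels. There is thus no excess of currents, and we must study the map $R$ itself.

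\section{Perturbation by $V^{(t)}_{nm}$ and Absence of Integrals of Motion}\label{s3}

In this section we prove that, for all $\hat c,n,m$ with $h\ne1$ and all $s\ge2$,
\begin{equation}\label{main}
R(J)\in L_{-1}M\quad\Longrightarrow\quad J\in\partial\A~.
\end{equation}
The tools are the filtration by the number of factors (see \cite{Li}) and the symbolic notation for differential polynomials \cite{GD}. We first show that $T^-$ can be removed from a conserved current. We then exclude the currents built from $T$ alone.

\medskip
\emph{Symbols of states.} Let $M_d$ be spanned by the products of at most $d$ negative modes applied to $v$. Modes of non-negative index preserve $M_d$. By the form of the singular vector, $\operatorname{gr}M=\bigoplus_d M_d/M_{d-1}$ is the polynomial ring in the negative modes, divided by the single relation $(L^-_{-1/2})^{nm}=0$. In particular, $L_{-1}$ is not a zero divisor in $\operatorname{gr}M$.

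Define a ring homomorphism $\pi$ from $\operatorname{gr}M$ to the polynomials in commuting variables $u_i,x_i$, $i\ge0$, by
\begin{equation}
L^-_{-1/2}\mapsto0~,\quad L_{-1}\mapsto0~,\quad L_{-2-i}\mapsto u_i~,\quad L^-_{-3/2-i}\mapsto x_i~.
\end{equation}
Let $\pi_d$ be the resulting map on $M_d$. It vanishes on $M_{d-1}$.

Let $\N\subset M$ be generated from $v$ by the modes $L_k$ alone. We claim that
\begin{equation}\label{pi}
\pi_d\big(M_d\cap L_{-1}M\big)=0~,\qquad
\pi_d\big(M_d\cap(L_{-1}M+\N)\big)\subset\mathbb C[u]~.
\end{equation}
Indeed, write a vector of $M_d\cap(L_{-1}M+\N)$ as $L_{-1}X+Z$, where $Z$ is a combination of ordered monomials in the $L_{-k}$ with $k\ge2$. Let $e$ be the least integer with $X\in M_{e-1}$ and $Z\in M_e$. If $e>d$, the classes of $X$ and $Z$ in these degrees satisfy $L_{-1}[X]+[Z]=0$. Applying $\pi$ gives $[Z]=0$. Then $[X]=0$ as well, which contradicts the choice of $e$. Hence $e\le d$ and $\pi_d(L_{-1}X+Z)=\pi_d(Z)$. This proves both statements, the first being the case $Z=0$.

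\medskip
\emph{Symbols of currents.} Let $J$ be a combination of normal products with at most $d$ factors. Its symbol $P$ is the differential polynomial obtained from the terms with exactly $d$ factors by replacing $T,T^-$ with commuting variables $t,w$. We write $P[z]$ for the result of substituting
\begin{equation}\label{sub}
t(z)=\sum_{i\ge0}u_i\,z^i~,\qquad w(z)=\sum_{i\ge0}x_i\,z^{i-1/2}~.
\end{equation}
Then
\begin{equation}\label{symb}
R(J)\in M_d~,\qquad \pi_d\,R(J)=\Res P[z]~.
\end{equation}

To see this, let $a$ be $\partial^kT$ or $\partial^kT^-$, and let $b$ have $d-1$ factors. On a twisted module, the field of the normal product $(ab)$ equals $:\!a(z)b(z)\!:$ plus constant multiples of $z^{-j-1}(a_{(j)}b)(z)$, $j\ge0$ \cite{BK}. Here $a_{(j)}b$ is the coefficient of the pole of order $j+1$ in the operator product, and it has at most $d-1$ factors. By induction on $d$, the modes of $J$ map $M_e$ to $M_{e+d}$, and on $\operatorname{gr}M$ the field $J(z)$ acts as the product of the negative-mode parts of its factors. Under $\pi$ these parts become \eqref{sub} and their derivatives. This gives \eqref{symb}.

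\medskip
\emph{An interpolation property.} We next show that for a differential polynomial $E$ in $t,w$,
\begin{equation}\label{interp}
E\ne0\quad\Longrightarrow\quad E[z]\ \text{contains a power }z^a\text{ with }a\le0~.
\end{equation}
Split $E$ into components of degree $d_1$ in $t$ and $d_2$ in $w$, with $k$ derivatives in total, and put $d=d_1+d_2$. Such a component produces terms
\begin{equation}\label{mon}
u_{i_1}\cdots u_{i_{d_1}}\,x_{i_{d_1+1}}\cdots x_{i_d}\;z^{|i|-d_2/2-k}~,\qquad |i|=i_1+\dots+i_d~.
\end{equation}
The term determines $d_1$, $d_2$ and $k$, so different components cannot cancel. We may therefore assume that
\begin{equation}
E=e(\partial_1,\dots,\partial_d)\;t(z_1)\cdots t(z_{d_1})\,w(z_{d_1+1})\cdots w(z_d)\Big|_{z_j=z}~,
\end{equation}
where the polynomial $e\neq0$ is homogeneous of degree $k$ and symmetric within each of the two groups of variables.

Since $\partial^jz^a=a(a-1)\cdots(a-j+1)z^{a-j}$, the coefficient of \eqref{mon} is a positive integer times $\tilde e(i)$, where $\tilde e$ equals $e$ plus terms of lower degree. Expand this non-zero polynomial as
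\begin{equation}
\tilde e(i)=\sum_{|\mu|\le k}c_\mu\prod_{j=1}^d\binom{i_j}{\mu_j}~,
\end{equation}
and choose $\mu$ with $c_\mu\ne0$ and $|\mu|$ minimal. Then $\tilde e(\mu)=c_\mu\ne0$. The corresponding exponent in \eqref{mon} is $|\mu|-d_2/2-k\le0$. This proves \eqref{interp}.

\medskip
\emph{Removal of $T^-$.} Suppose that $R(J)\in L_{-1}M$. Among the currents congruent to $J$ modulo $\A^0+\partial\A$, choose $J'$ whose maximal number $d$ of factors is as small as possible. We may assume that each of its monomials contains $T^-$.

Suppose that $J'\neq0$, and let $P$ be its symbol. Then $P$ is not a total derivative, for otherwise $d$ could be lowered. Since $R(\A^0)\subset\N$, we have $R(J')\in L_{-1}M+\N$. By \eqref{pi} and \eqref{symb}, $\Res P[z]$ does not depend on the $x_i$. Integrating by parts, we find
\begin{equation}\label{var}
0=\frac{\partial}{\partial x_i}\Res P[z]=\Res\Big(z^{i-1/2}\,\frac{\delta P}{\delta w}[z]\Big)~,\qquad i\ge0~.
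\end{equation}
The variational derivative $\delta P/\delta w$ is odd in $w$, so its expansion contains only half-odd powers of $z$. By \eqref{var}, all the negative ones are absent. Hence $\delta P/\delta w=0$ by \eqref{interp}.

Let $P_j$ be the part of $P$ of degree $j$ in $w$. Euler's identity gives $jP_j\equiv w\,\delta P_j/\delta w=0$ modulo total derivatives, and $P_0=0$ by assumption. So $P$ is a total derivative, which is a contradiction. We conclude that $J\in\A^0+\partial\A$.

\medskip
\emph{Currents built from $T$.} It remains to treat $J\in\A^0$. Suppose that $J$ is not a derivative, and choose a representative modulo $\partial\A^0$ with the least $d$. Its weight is at least $3$, so $d\ge2$, and its symbol $P$ is not a total derivative.

Split $T(z)=T_{\rm r}(z)+T_{\rm s}(z)$, where the regular part $T_{\rm r}$ contains the modes $L_k$ with $k\le-2$. Then
\begin{equation}\label{split}
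[L_{-1},T_{\rm r}(z)]=\partial T_{\rm r}(z)~,\qquad T_{\rm s}(z)\,v=\Big(\frac{L_{-1}}z+\frac h{z^2}\Big)v~.
\end{equation}
A right-nested normal product of $\partial^{k_1}T,\dots,\partial^{k_d}T$ is a sum of terms in which all regular factors stand to the left of all singular ones. The term with no singular factor has no residue.

In a term with $j\geq1$ singular factors, these factors turn $v$ into a polynomial in $L_{-1}$ applied to $v$. Modulo $L_{-1}M$, each $L_{-1}$ can be moved to the left, which by \eqref{split} only differentiates the regular factors. Such a term therefore contributes to $M_{d-j}+L_{-1}M$.

For $j=1$, let $B(z)$ be the product of the regular factors. Then, modulo $L_{-1}M$,
\begin{align}
\Res B(z)\,\partial^kT_{\rm s}(z)\,v&=(-1)^k\big[\partial^kB(0)\,L_{-1}+h\,\partial^{k+1}B(0)\big]v\nonumber\\
&\equiv(h-1)(-1)^k\,\partial^{k+1}B(0)\,v~.
\end{align}
We sum over the position of the singular factor and over the monomials of $J$. The result is that $R(J)$ is congruent to a vector $Z\in M_{d-1}$ with
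\begin{equation}\label{sub2}
\pi_{d-1}(Z)=(h-1)\,\Big(\partial\,\frac{\delta P}{\delta t}\Big)[0]~.
\end{equation}
If $R(J)\in L_{-1}M$, the left side vanishes by \eqref{pi}. The values $\partial^it(0)=i!\,u_i$ are independent variables and $h\neq1$, so $\delta P/\delta t$ is a constant. It is homogeneous of degree $d-1\ge1$, so it is zero. Then $P$ is a total derivative, again a contradiction. This completes the proof of \eqref{main}.

\medskip
Whenever $K$ vanishes at level $2s$, the criterion \eqref{crit} reduces to the hypothesis of \eqref{main}. Thus $\M(p,p')$ perturbed by a non-marginal $V^{(t)}_{nm}$ has no IM with
\begin{equation}
2\le s<\tfrac12(p-n)(p'-m)~.
\end{equation}
For $n=m=1$ this is \eqref{bound}. For non-minimal $\hat c$ we have $K=0$, and all spins $s\ge2$ are excluded. This proves (A).

For the unitary series $p'=p+1$, the bound is $s<p(p-1)/2$. In particular, the IMs of spins $3$ and $5$ asserted in \cite{AE} exist for no $p\ge4$.

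\section{Integrals of Motion of Spin Five}\label{s4}

From now on $n=m=1$. By (A), an IM with $2\le s\le5$ requires $(p-1)(p'-1)\le10$. Besides the four models of the table, this leaves $\M(3,5)$ and $\M(2,9)$, with $\hat c=-3/5$ and $\hat c=-46/3$. For these two, spin $3$ is excluded by (A). Spins $2$ and $4$ are excluded because, by \eqref{dimA}, every current of weight $3$ or $5$ is a derivative. We now exclude spin $5$.

We abbreviate $\ell_{-4}\ell_{-3}\ell_{-3}v$ to $|433\rangle$, and similarly for other monomials. At level $10$, the quotient of $M$ by $L_{-1}M+\N$ has the basis $|433\rangle$, $|37\rangle$, $|55\rangle$. Define a linear form $F$ on this quotient by
\begin{equation}
F|433\rangle=16-\hat c~,\qquad F|37\rangle=1~,\qquad F|55\rangle=6~.
\end{equation}
Reordering the modes gives $F|343\rangle=17-\hat c$ and $F|334\rangle=18-\hat c$.

Modulo $\A^0+\partial\A$, the currents of weight $6$ are spanned by $(\partial T^-\partial T^-)$ and $(TB)$, where now $B=(T^-T^-)$. The commutator of two modes of $T^-$ involves only the $L_k$ and constants. Hence, modulo $\N$, a bilinear in $T^-$ acts on $v$ as if $T^-(z)$ were equal to $\frac12\sum_{j\ge0}\ell_{-3-2j}\,z^{j-1/2}$. Using also $[L_{-1},B_{-4}]=B_{-5}$, we obtain modulo $L_{-1}M+\N$
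\begin{align}
R\big((\partial T^-\partial T^-)\big)&\equiv\tfrac1{16}\big(|55\rangle-6\,|37\rangle\big)~,\\
R\big((TB)\big)&\equiv(L_{-2}B_{-3}+B_{-4}L_{-1}+hB_{-5})\,v\nonumber\\
&\equiv\tfrac18\,|433\rangle+\tfrac14(h-1)\big(2\,|37\rangle+|55\rangle\big)~.
\end{align}
Since $h=\hat c/16$, the form $F$ vanishes on both vectors. Therefore
\begin{equation}\label{FR}
F\big(R(J)\big)=0\qquad\text{for every }J\in\A\text{ of weight }6~.
\end{equation}

For the two models in question, $K$ is generated by a singular vector of level $8$,
\begin{equation}
\chi=a_0|2222\rangle+a_1|224\rangle+a_2|233\rangle+a_3|26\rangle+a_4|35\rangle+a_5|44\rangle+a_6|8\rangle~.
\end{equation}
The coefficients of $|222\rangle$ and $|33\rangle$ in $\ell_2\chi=0$, and those of $|223\rangle$, $|25\rangle$ and $|34\rangle$ in $\ell_1\chi=0$, give
\begin{equation}
\begin{gathered}
(48+2\hat c)a_0+6a_1=0~,\qquad (24+\hat c/2)a_2+7a_4=0~,\\
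18a_0+5a_1+8a_2=0~,\qquad -12a_0+18a_1-4a_2+7a_3+4a_4=0~,\\
3a_1+12a_2+6a_4+10a_5=0~.
\end{gathered}
\end{equation}
If $a_0=0$, these equations leave only $|8\rangle$, which is not singular. So we set $a_0=1$ and find
\begin{equation}
\begin{array}{c|ccccc}
\hat c&a_1&a_2&a_3&a_4&a_5\\ \hline
-3/5&-39/5&21/8&567/20&-711/80&1809/400\\
-46/3&-26/9&-4/9&224/27&28/27&7/9
\end{array}
\end{equation}

At level $10$, $K$ is spanned by $\ell_{-2}\chi\in L_{-1}M$ and $\ell_{-1}^2\chi$. From $[\ell_{-1},\ell_{-k}]=(k-1)\ell_{-k-1}$, the form $F\circ\ell_{-1}$ takes the following values at level $9$:
\begin{equation}
\begin{array}{cccccccc}
|2223\rangle&|225\rangle&|234\rangle&|27\rangle&|333\rangle&|36\rangle&|45\rangle&|9\rangle\\ \hline
3&-6&18-\hat c&1&102-6\hat c&5&18&0
\end{array}
\end{equation}
A second application of $\ell_{-1}$ gives
\begin{equation}
F(\ell_{-1}^2\chi)=60-2\hat c\,a_1+(172-10\hat c)\,a_2+10a_3+56a_4+108a_5~.
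\end{equation}
This equals $19803/25$ for $\hat c=-3/5$ and $1400/27$ for $\hat c=-46/3$.

Now let $J$ satisfy \eqref{crit} with $s=5$, so that $R(J)\equiv\kappa\,\ell_{-1}^2\chi$ modulo $L_{-1}M$ for some constant $\kappa$. By \eqref{FR}, $\kappa=0$. By \eqref{main}, $J$ is then a derivative. This proves the ``only if'' part of (B).

\section{The Four Integrable Models}\label{s5}

Let $\varphi$ be a chiral boson with $r$ components and $\langle\varphi_a(z)\varphi_b(0)\rangle=-\delta_{ab}\ln z$. Let $\alpha_0,\dots,\alpha_r\in\mathbb R^r$ have the scalar products of the simple roots of one of the four affine algebras in the table. Their exponents are:
\begin{itemize}
\item all odd positive integers for $A_1^{(1)}$;
\item the positive integers prime to $6$ for $A_2^{(2)}$ and $F_4^{(1)}$;
\item the positive integers prime to $10$ for $A_4^{(2)}$.
\end{itemize}

We use the following results of Feigin and Frenkel \cite{FF}, valid for generic $\beta$. For each exponent $s$, the classical Toda integral of spin $s$ has a quantum deformation. Its density $J$ is a differential polynomial in $\partial\varphi$ of weight $s+1$, which is not a derivative and whose residue with every $e^{i\beta\alpha_j\cdot\varphi}$ is a derivative. Moreover, modulo derivatives, $J$ lies in the $W$-algebra defined by the screening operators with $j=1,\dots,r$.

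We shall also need an elementary remark. In a graded Virasoro module with weights bounded below, a homogeneous vector killed by $L_{-1}$ generates a finite-dimensional $sl_2$-module. Twice its weight is then an integer. Hence
\begin{equation}\label{inj}
L_{-1}\text{ is injective if all weights lie in }h+\mathbb Z_{\ge0}\text{ and }2h\notin\mathbb Z~.
\end{equation}

For the three non-unitary models we proceed in three steps. We identify the branch point field with an exponential, pass from generic $\beta$ to the required value, and check that the densities survive in $\bar\A$.

\medskip
\emph{The branch point field as a spinor.} Consider $\M(2,p')$ with $p'=2r+3$. In an orthonormal basis $\epsilon_j$, take the simple roots of $B_r$ and the spinor weight,
\begin{equation}
\alpha_j=\epsilon_j-\epsilon_{j+1}\ \ (j<r)~,\qquad\alpha_r=\epsilon_r~,\qquad\omega=\tfrac12(\epsilon_1+\dots+\epsilon_r)~.
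\end{equation}
The Weyl vector and its dual have components $\rho_j=r-j+\frac12$ and $\rho_j^\vee=r-j+1$.

Let $\W(\beta)$ be the corresponding universal $W$-algebra. It is freely generated by fields of weights $2,4,\dots,2r$, and its central charge is $r-12(\beta\rho-\rho^\vee/\beta)^2$. For $r\ge2$ it is the principal $W$-algebra of $so(2r+1)$ with $k+h^\vee=1/\beta^2$.

According to \cite[Theorem 4.1(a) and Corollary 5.3]{MPS}, $\bar\A$ is the simple Virasoro algebra with $c=-44/5$ when $r=1$. When $r\geq2$, it is the simple principal $W$-algebra of $sp(2r)$ with $k+h^\vee=(2r+1)/(4r+6)$. Feigin--Frenkel duality \cite{AFO} identifies the $W$-algebras of $sp(2r)$ and $so(2r+1)$ when the product of the two values of $k+h^\vee$ is $1/2$. So in all cases $\bar\A$ is the simple quotient of $\W(\beta_0)$, where
\begin{equation}
\beta_0^2=\frac{p'-2}{p'}~.
\end{equation}

The exponential $e^{-i\beta\Lambda\cdot\varphi}$ has weight $h_\Lambda=\frac12\beta^2\Lambda\cdot(\Lambda+2\rho)-\Lambda\cdot\rho^\vee$. At $\beta_0$ this reads
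\begin{equation}\label{hL}
2p'\,h_\Lambda=\sum_{j=1}^r\Lambda_j\big[(p'-2)\Lambda_j-3p'+4+4j\big]~.
\end{equation}
In particular,
\begin{equation}
h_\omega=-\frac{(p'-3)(3p'-4)}{16\,p'}=\frac{\hat c}{16}~.
\end{equation}

The algebra $\bar\A$ is rational \cite{Ara}, so $v$ generates an irreducible $\bar\A$-module. For $r=1$ this module is fixed by its weight, and $V^{(t)}_{(1,1)}$ is the field $\phi_{1,2}$ of $\M(3,10)$.

For $r\ge2$ we use the classification of irreducible modules \cite{Ara}. They are labelled by a dominant weight $\Lambda$ of affine level $4$ and a dominant coweight of affine level $1$, modulo a $\mathbb Z_2$ that exchanges the two possible coweights. We may thus take the coweight to be zero. The irreducible modules then have the highest weights of $e^{-i\beta_0\Lambda\cdot\varphi}$, where
\begin{equation}
\Lambda_1\ge\dots\ge\Lambda_r\ge0~,\qquad\Lambda_1+\Lambda_2\le4~,
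\end{equation}
and the $\Lambda_j$ are all integers or all half-odd.

We have $2p'h_\omega=-17/2$ for $r=2$ and $2p'h_\omega=-29$ for $r=4$. For integer $\Lambda$, the sum \eqref{hL} is an integer when $r=2$ and an even integer when $r=4$, so these $\Lambda$ are ruled out. For the half-odd $\Lambda$, in lexicographic order starting from $\omega$, the values of $2p'(h_\Lambda-h_\omega)$ are
\begin{equation}
\begin{array}{ll}
r=2:&0,\ -3,\ -2,\ 4,\ 5,\ 21~,\\
r=4:&0,\ -7,\ -10,\ -9,\ -4,\ 4,\ 1,\ 2,\ 7,\ 33~.
\end{array}
\end{equation}
Only $\Lambda=\omega$ has the weight $\hat c/16$. Hence, for $r=1,2,4$, the vector $v$ has the same $W$-highest weight as $e^{i\beta_0\alpha_0\cdot\varphi}$ with $\alpha_0=-\omega$.

The vector $\alpha_0$ is orthogonal to $\alpha_1,\dots,\alpha_{r-1}$, and
\begin{equation}
\frac{2\,\alpha_0\cdot\alpha_r}{\alpha_r^2}=-1~,\qquad\frac{2\,\alpha_0\cdot\alpha_r}{\alpha_0^2}=-\frac4r~.
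\end{equation}
So $\alpha_0,\dots,\alpha_r$ define an affine Cartan matrix precisely when $r$ divides $4$. The values $r=1,2,4$ give $A_2^{(2)}$, $A_4^{(2)}$ and $F_4^{(1)}$, and they correspond to $p'=5,7,11$.

\medskip
\emph{Specialization of the coupling.} Fix an exponent $s$, and let $v_\beta$ be the state of $e^{i\beta\alpha_0\cdot\varphi}$. Let $\mathcal O$ be the ring of rational functions of $\beta$ that are regular at $\beta_0$. Let $S$ be the $\mathcal O$-span of the $W$-descendants of $v_\beta$ in the Fock space. Each graded piece of $S$ is finitely generated and torsion free, hence free. The reduction $S_0=S/(\beta-\beta_0)S$ is a highest weight module of $\W(\beta_0)$, so it maps onto the irreducible module $\bar\A v$.

Choose monomials in the generators that span a complement to the derivatives at weight $s+1$ in $\W(\beta_0)$. They also span a complement for generic $\beta$. By \cite{FF}, some non-zero combination $J$ of them satisfies
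\begin{equation}\label{JX}
\Res J(z)\,v_\beta=L_{-1}X~,
\end{equation}
with $X$ in the Fock space. This is a finite linear system, so the coefficients may be taken rational in $\beta$. Apply \eqref{inj}, for generic $\beta$, to the quotient of the Fock space by the $W$-descendants of $v_\beta$. It shows that $X$ is itself such a descendant.

Multiply the pair $(J,X)$ by a power of $\beta-\beta_0$ so that its coordinates, in the chosen monomials and in a basis of $S$, are regular and not all zero at $\beta_0$. If $J$ vanished at $\beta_0$, then \eqref{JX} would give $L_{-1}X=0$ in $S_0$ with $X\ne0$. This contradicts \eqref{inj}, since $2h=-11/20$, $-17/14$ or $-29/11$.

Thus $J(\beta_0)$ is not a derivative in $\W(\beta_0)$. Mapping \eqref{JX} to $\bar\A v$, we see that the image of $J(\beta_0)$ in $\bar\A$ is conserved.

\medskip
\emph{Non-vanishing.} The image is not a derivative as long as the surjection $\W(\beta_0)\to\bar\A$ is injective at weight $s+1$. For $r=1$, the first null vector of $\M(3,10)$ has weight $18$. This gives IMs of spins $5,7,11,13$.

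For $r=2,4$ we compare dimensions. The character of $\bar\A$ is $\frac12[\chi_0(\tau)^2+\chi_0(2\tau)]$, where $\chi_0$ is the vacuum character of $\M(2,p')$. At the weights $0,\dots,8$ it gives
\begin{equation}
\begin{array}{ll}
r=2:&1,\ 0,\ 1,\ 1,\ 3,\ 3,\ 6,\ 7,\ 13~,\\
r=4:&1,\ 0,\ 1,\ 1,\ 3,\ 3,\ 7,\ 8,\ 16~.
\end{array}
\end{equation}
These are also the dimensions of the algebras freely generated in weights $2,4$ and $2,4,6,8$ respectively. We obtain IMs of spins $3,7$ for $\M(2,7)$ and of spins $5,7$ for $\M(2,11)$.

The $F_4^{(1)}$ case can be checked without $W$-algebras. By \eqref{main} and \eqref{FR}, the four currents of weight $6$ are mapped by $R$ onto the kernel of $F$ in the five-dimensional level $10$ of $M/L_{-1}M$. So $\M(2,11)$ has an IM of spin $5$ exactly when $F$ kills its singular vector of level $10$. Omitting terms in $L_{-1}M+\N$ other than the leading one, this vector is
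\begin{equation}
|22222\rangle+\frac6{11}\,|334\rangle-\frac{9444}{1331}\,|37\rangle-\frac{3156}{1331}\,|55\rangle+\dots~.
\end{equation}
At $\hat c=-232/11$, the value of $F$ on it is $(28380-9444-18936)/1331=0$, as required.

\medskip
\emph{The Ising model.} For $\M(3,4)$, take a Majorana fermion on each sheet and bosonize, $\psi^{(0)}\pm i\psi^{(1)}\propto e^{\pm i\varphi}$. The algebra $\bar\A$ consists of the fields invariant under the signed permutations of the two fermions. It therefore contains all $O(2)$ invariants, that is, all differential polynomials that are even in $\partial\varphi$.

The rotation by $\pi/2$ acts on the two Ising algebras as the exchange of sheets. The sum of the Fock spaces with charges in $\frac14+\mathbb Z$ is a fermion module twisted by this rotation. By \eqref{cover} and the rationality of the Ising model, it is a direct sum of twisted modules with lowest weights $\frac1{32}+\frac12\Delta$, where $\Delta\in\{0,\frac1{16},\frac12\}$. The state $e^{i\varphi/4}$ has weight $\frac1{32}$. It thus generates a summand with $\Delta=0$ and can be identified with $v$.

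The classical sine-Gordon densities are even in $\varphi$. Averaging over $\varphi\to-\varphi$, we may take their quantum deformations to be even too. We specialize them to $\beta_0=1/4$ as above, with the even differential polynomials in place of $\W(\beta)$ and the Fock space in place of $S$. We then project \eqref{JX} onto the summand generated by $v$. The even differential polynomials embed in $\bar\A$, so no density is lost. Hence there is an IM of every odd spin.

\medskip
\emph{Higher orders.} A term of order $\lambda^k$ in $\partial_{\bar z}J$ must be a field of right weight $1-k(1-h)$ \cite{Zam}. For $k\ge2$ this weight is at most $2h-1$. In the order of the table, $2h-1$ equals
\[
-15/16~,\quad-31/20~,\quad-31/14~,\quad-40/11~,
\]
while the lowest weights present in the four orbifolds are
\[
0~,\quad-2/5~,\quad-6/7~,\quad-20/11~.
\]
No such field exists, so the first order conservation laws are exact. This proves (C) and completes the proof of (B).

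\section{Quantum Affine Symmetry}\label{s6}

Once the root systems are known, the construction of non-local charges in \cite{BL} applies, and we only record its outcome. It is a first order construction in the free field theory perturbed by all the exponentials $e^{i\beta\alpha_j\cdot\varphi}$. The results (A)--(C) do not depend on it.

Put $\alpha_j^\vee=2\alpha_j/\alpha_j^2$, with $\alpha_1=-\alpha_0=1$ in the Ising case, and define
\begin{equation}
J_j=e^{-i\alpha_j^\vee\cdot\varphi/\beta}~,\qquad j=0,\dots,r~.
\end{equation}
The product of $J_j(z)$ with $e^{i\beta\alpha_k\cdot\varphi}(0)$ behaves as $z^{-\alpha_j^\vee\cdot\alpha_k}$. For $k\ne j$ it is regular. For $k=j$ it has a double pole. The two exponents are then parallel and do not cancel, because $\beta^2\alpha_j^2\neq2$, so the residue is the derivative of an exponential. Each $J_j$ therefore defines a conserved charge $Q_j$.

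By \cite{BL}, these charges, their antichiral partners $\overline Q_j$ and the topological charges $\mathcal T_j$ satisfy
\begin{equation}
Q_j\overline Q_k-q_j^{-\alpha_j\cdot\alpha_k^\vee}\,\overline Q_kQ_j\ \propto\ \delta_{jk}\big(1-q_j^{2\mathcal T_j}\big)~,\qquad q_j=e^{-2\pi i/(\beta^2\alpha_j^2)}~.
\end{equation}
These are the relations of the quantum affine algebra of the dual root system. In the order of the table, we obtain
\begin{equation}
U_q(A_1^{(1)})~,\qquad U_q(A_2^{(2)})~,\qquad U_q(A_4^{(2)})~,\qquad U_q(E_6^{(2)})~,
\end{equation}
all at roots of unity. The charge $Q_0$ has Lorentz spin $31$, $17$, $9$ and $17/3$ respectively. In the three non-unitary cases, $Q_1,\dots,Q_r$ have spin zero and are screening charges of the $W$-algebra.

\section{Conclusions}

We have shown that the branch point perturbation has no higher local IM at a non-minimal central charge, apart from the marginal value. In a minimal model, such an IM can appear only when its spin is large enough to reach the vacuum null vector. Up to spin five this happens in exactly four models. One is the Ising model, the only unitary model for which the claim of \cite{AE} holds. In the other three, the branch point field is the spinor of $B_1$, $B_2$ or $B_4$, and it completes the Dynkin diagram to an affine one.

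Three questions remain open. For the other minimal models, we have not excluded IMs of spin $s\ge\max\{6,(p-1)(p'-1)/2\}$. For the three non-unitary integrable models, we have constructed a conserved density for every exponent, but have proved it non-trivial only for the spins in the table. Finally, we have not determined the spectra and $S$-matrices of these three models; we expect them to follow by restriction from the algebras of section \ref{s6}.

\end{document}
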